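\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\c{{\bf C}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\htop{h_{top}}

\begin{document}
\title[A short proof of the Bruin--Todd theorem]
{Equilibrium states for interval maps: a short proof of the Bruin--Todd theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bruin and Todd gives a unique equilibrium state, and an inducing scheme with exponential tails, for smooth interval maps and potentials with $\sup\phi-\inf\phi<\htop(f)$ whose induced potentials have summable variations. We give an elementary proof, which needs only $\sup\phi<P(\phi)$ and no smoothness. Uniqueness follows from a version of Kraft's inequality, and the tail estimate follows from uniqueness by counting words. We use neither transfer operators nor the thermodynamic formalism of countable Markov shifts.
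\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f:I\to I$ be a continuous map of a compact interval or of the circle, and let $\phi:I\to\mathbb R$ be a bounded Borel function. The \emph{pressure} of $\phi$ is
\[
P(\phi):=\sup_\mu\left\{h_\mu(f)+\int\phi\,d\mu\right\},
\]
where $\mu$ ranges over the invariant probability measures. The quantity in braces is the \emph{free energy} of $\mu$, and a measure attaining the supremum is an \emph{equilibrium state}. By the ergodic decomposition, both the value of the pressure and the question of uniqueness are decided by the ergodic measures.

Throughout, $f$ is piecewise monotone and \emph{topologically mixing}, in the sense that each of its iterates has a dense orbit. This covers the class $\H$ of Bruin and Todd \cite{BT}, whose members are in addition $C^2$, with non-flat critical points and only hyperbolic repelling periodic points. Our aim is a short, self-contained proof of the main theorem of \cite{BT}. We begin with the definitions needed to state it.

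\subsection{Cylinders and Inducing Schemes}\label{subsec:defs}

Let $\P_1=\{[1],\dots,[d]\}$ be the open intervals of monotonicity of $f$, and let $S$ be the finite set which they leave uncovered. As usual, the circle is cut open at a point, and this point and its preimages under $f$ are included in $S$. For a word $w=w_0\dots w_{n-1}$ of length $|w|=n$, put $[w]:=\bigcap_{j<n}f^{-j}[w_j]$. The non-empty sets of this form are open intervals, the \emph{$n$-cylinders}, and they make up $\P_n$. We write
\[
\phi_n:=\sum_{j=0}^{n-1}\phi\circ f^j,\qquad
V_n(\phi):=\sup_{\c\in\P_n}\ \sup_{x,y\in\c}|\phi(x)-\phi(y)|.
\]
The set $I_*$ of points whose orbits avoid $S$ has countable complement, and each of its points has an itinerary in $\{1,\dots,d\}^{\mathbb N}$.

Given open intervals $X$ and $Y$, a \emph{branch from $X$ to $Y$} is an open interval $W\subset X$ together with a time $\tau(W)\ge0$, such that $W$ lies in a $\tau(W)$-cylinder and $f^{\tau(W)}(W)=Y$. An \emph{inducing scheme} $(X,F,\tau)$ consists of disjoint branches $X_i$ from $X$ to $X$ with times $\tau_i\ge1$, and on $X_i$ we put $\tau:=\tau_i$ and $F:=f^{\tau_i}$. The intervals $\bigcap_{j<k}F^{-j}X_{i_j}$ are again branches from $X$ to $X$, and we denote their collection by $\Q_k$. Let $X^\infty$ be the set on which $F$ can be iterated forever.

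An ergodic measure $\mu$ is \emph{compatible} with the scheme if $\mu(X)>0$, $\mu(X\setminus X^\infty)=0$, and there is an $F$-invariant probability measure $\nu$, called a \emph{lift} of $\mu$, with
\begin{equation}\label{eq:lift}
\Lambda:=\int\tau\,d\nu<\infty
\quad\text{and}\quad
\mu=\frac1\Lambda\sum_i\sum_{j=0}^{\tau_i-1}f^j_*(\nu|_{X_i}).
\end{equation}
In particular $\nu\le\Lambda\mu$. Since $\mu$ is ergodic, almost every ergodic component of $\nu$ is also a lift, so we always take lifts to be ergodic.

The \emph{induced potential} is $\Phi:=\phi_\tau$. Define $\Phi_k$ and $V_k(\Phi)$ as above, using $F$ and $\Q_k$. We say that the scheme has \emph{bounded distortion} if
\begin{equation}\label{eq:dist}
B:=\sup_{k\ge1}\ \sup_{W\in\Q_k}\ \sup_{x,y\in W}|\Phi_k(x)-\Phi_k(y)|<\infty.
\end{equation}
As $B\le\sum_{k\ge1}V_k(\Phi)$, this holds if $\Phi$ has summable variations, which is condition (SVI) of \cite{BT}.

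For an interval $J$ and a word $w$, let
\[
Jw:=f^{|w|}(J\cap[w]),\quad\text{so that}\quad (Jv)w=J(vw).
\]
The non-empty intervals $Iw$ are the \emph{domains}. They are open, if we remove the endpoints from the \emph{base} $I$. The \emph{Hofbauer tower} is the set of pairs $(x,D)$, where $D$ is a domain and $x\in D$, with the map $\hat f(x,D):=(f(x),Da)$ for $x\in[a]$. We call $(X,F,\tau)$ a \emph{tower scheme} if $X\in\P_N$ for some $N\ge1$ and there is a non-empty set $\E$ of domains containing $X$ with the following property: for all $x\in X_i\cap I_*$ and $D\in\E$, the first return time of $(x,D)$ to $\hat X:=X\times\E$ is $\tau_i$.

\subsection{Earlier Results}\label{subsec:earlier}

The condition $\sup\phi-\inf\phi<\htop(f)$ is due to Hofbauer and Keller \cite{HK}, who studied potentials of bounded variation by means of transfer operators. The weaker condition $\sup\phi<P(\phi)$ appears in \cite{DKU}. Bruin and Todd placed the regularity assumption on the induced potential instead. In \cite[Proposition 1]{BT} they attach a compatible tower scheme to each ergodic measure which has positive Lyapunov exponent and is not supported on the critical orbits. Their main result, \cite[Theorem 4]{BT}, reads as follows.

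\begin{theorem}[Bruin and Todd]\label{thm:BT}
Let $f\in\H$, and suppose that $\sup\phi-\inf\phi<\htop(f)$, that $V_n(\phi)\to0$, and that these schemes satisfy {\rm(SVI)}. Then
\begin{itemize}
\item[(a)] $\phi$ has a unique equilibrium state $\mu_\phi$;
\item[(b)] $\mu_\phi$ is compatible with an inducing scheme for which $\mu_\Psi(\{\tau>n\})$ decays exponentially, where $\mu_\Psi$ is the equilibrium state of $\Psi:=\Phi-\tau P(\phi)$.
\end{itemize}
\end{theorem}

Here and below, equilibrium states of $\Psi$ are sought among the $F$-invariant probability measures with $\int\Psi\,d\nu>-\infty$.

The proof in \cite{BT} starts with a tail estimate, obtained by a long comparison of the spectral radii of weighted graphs approximating the tower. It then applies lifting and existence results from \cite{BT2}, and the theory of Gibbs measures on countable Markov shifts \cite{Sa,BS}. That theory also underlies the later inducing arguments of \cite{IT,DT,PV} and Climenhaga's towers for shift spaces \cite{Cl}. For H\"older potentials, Li and Rivera-Letelier \cite{LR} obtained uniqueness and exponential mixing without inducing and without a distortion hypothesis. They use Pesin theory, a conformal measure and Keller's quasi-compactness theorem. Their result neither contains nor follows from Theorem~\ref{thm:BT}, in which $\phi$ need not even be continuous.

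\subsection{Main Result}\label{subsec:main}

We prove the following.

\begin{theorem}\label{thm:main}
Let $f$ be continuous, piecewise monotone and topologically mixing. Let $\phi$ be bounded, with $V_n(\phi)\to0$ and $\sup\phi<P(\phi)$. Suppose that each ergodic measure of positive entropy is compatible with some tower scheme of bounded distortion. Then
\begin{itemize}
\item[(a)] $\phi$ has a unique equilibrium state $\mu_\phi$;
\item[(b)] $\mu_\phi$ is compatible with a tower scheme of bounded distortion. For every such scheme, $\Psi$ has a unique equilibrium state $\mu_\Psi$. It is a lift of $\mu_\phi$, and $\mu_\Psi(\{\tau>n\})$ decays exponentially.
\end{itemize}
\end{theorem}

This contains Theorem~\ref{thm:BT}. Indeed, under the hypotheses of that theorem, $P(\phi)\ge\htop(f)+\inf\phi>\sup\phi$. An ergodic measure of positive entropy is non-atomic, and has positive Lyapunov exponent by Ruelle's inequality, so its scheme satisfies (SVI) and hence \eqref{eq:dist}. It makes no difference whether (SVI) is assumed for all the schemes attached to a measure or for just one. We construct these schemes in Proposition~\ref{prop:scheme}, so no result of \cite{BT,BT2} is used.

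We reverse the order of the argument in \cite{BT}, proving uniqueness first. Give each branch its natural weight. Disjoint branches from an interval to itself have total weight at most $1$, whereas branches carrying half the mass of a lifted equilibrium state have total weight bounded below. If there were two equilibrium states, we could follow one and then switch to the other. The switch has bounded cost and can be made at infinitely many different times, which produces too much weight. This is Landau's domain wall argument against phase coexistence in one dimension; see \cite{SS}, and \cite{BLP} for a related uniqueness criterion. Once uniqueness is known, orbits which seldom have an opportunity to return have exponentially small weight. A count of words shows that the same is true of orbits which miss many opportunities.

Section~\ref{sec:inducing} contains the estimates which lead to uniqueness, and Section~\ref{sec:tail} the tail estimate. We combine them in Section~\ref{sec:proof}. The example in Section~\ref{sec:example} explains why the tail estimate should come second. The outside results used in the proof are classical: the ergodic decomposition, the theorems of Birkhoff, Kolmogorov--Sinai and Shannon--McMillan--Breiman, the formulas of Kac and Abramov, and the variational principle for subshifts on a finite alphabet.

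\section{Equilibrium States and Induced Branches}\label{sec:inducing}

Until the end of Section~\ref{sec:proof}, $\phi$ is bounded, $V_n(\phi)\to0$, and
\[
\psi:=\phi-P(\phi),\qquad \kappa:=-\sup\psi>0.
\]
This forces $\htop(f)>0$, and so $d\ge2$.

\subsection{The Hofbauer Tower}

If a cylinder $[w]$ meets an open interval $J$ without being contained in it, then it contains an endpoint of $J$. This gives Hofbauer's basic observation \cite{Ho}:
\begin{equation}\label{eq:two}
\#\{w:\ |w|=n,\ \emptyset\ne Jw\ne Iw\}\le2\quad\text{for all } J \text{ and } n.
\end{equation}
Mixing enters only through the next lemma.

\begin{lemma}\label{lem:mixing}
For each non-empty open interval $J$, the intervals $Jw$ cover all but countably many points of $I$. Moreover, the largest length $\eps_n$ of an $n$-cylinder decreases to $0$.
\end{lemma}

\begin{proof}
Take $m\ge1$ with $f^m(J)\cap J\ne\emptyset$. The set $O:=\bigcup_{j\ge0}f^{jm}(J)$ is connected, and it is dense because $f^m$ has a dense orbit. So it omits at most two points. Each point of $O$ outside the forward orbit of $S$ lies in some $Jw$, which proves the first claim. Since $O$ is connected and meets two elements of $\P_1$, it meets $S$. As $J$ was arbitrary, $\bigcup_nf^{-n}S$ is dense, which proves the second.
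\end{proof}

The following proposition is known. The lifting is due to Hofbauer and Keller \cite{Ho,Ke} (see also \cite{Bu}), and the passage to a scheme is as in \cite{BT2}. We include a proof for completeness.

\begin{proposition}\label{prop:scheme}
Each ergodic measure $\mu$ of entropy $h>0$ is the projection of an ergodic $\hat f$-invariant probability measure $\hat\mu$. There are a domain $D$ and a cylinder $X$ with $\overline X\subset D$ such that $\hat X:=X\times\{D\}$ has positive $\hat\mu$-measure. The first return to $\hat X$ defines a tower scheme compatible with $\mu$.
\end{proposition}

\begin{proof}
As $\mu$ is non-atomic, $\mu(I_*)=1$. Extend the itinerary of a $\mu$-random point $x$ to a stationary sequence $\omega=(\omega_j)_{j\in\mathbb Z}$. This process is ergodic, and has entropy $h$ by Lemma~\ref{lem:mixing}. Put $u_n:=\omega_{-n}\dots\omega_{-1}$, so that $x\in Iu_n$. If $Iu_{n+1}=(I\omega_{-n-1})u_n$ differs from $Iu_n$, then by \eqref{eq:two}, $u_n$ belongs to a fixed set of at most $2d$ words. The probability that this happens and that $\mu([u_n])\le e^{-nh/2}$ is therefore at most $2de^{-nh/2}$. By the Shannon--McMillan--Breiman Theorem for the reversed process, almost surely $\mu([u_n])\le e^{-nh/2}$ for all large $n$. So by Borel--Cantelli, $Iu_n$ is eventually equal to a fixed domain $D(\omega)$. Shifting $\omega$ replaces $D(\omega)$ by $D(\omega)\omega_0$. Hence the law $\hat\mu$ of $(x,D(\omega))$ is $\hat f$-invariant and ergodic. It is the usual lift, namely the limit of the images under $\hat f^n$ of $\mu$ placed on the base.

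The domains are open and countable in number, and $\eps_n\to0$, so we can find $D$ and $X=[\xi]$ as stated. Suppose that $x\in X\cap I_*$ and that $(x,D)$ first returns to $\hat X$ at time $n$. The itinerary of $x$ then begins with $u\xi$, where $|u|=n$ and $Du=D$. A return at time $j$ is decided by the first $j+|\xi|$ symbols, so the first return time is $n$ on all of $[u\xi]\subset X$. Also $f^n[u\xi]=Iu\cap X=X$, since $Iu\supset Du=D$. These cylinders $[u\xi]$ therefore form a tower scheme, and by Kac's formula the normalised restriction of $\hat\mu$ to $\hat X$ satisfies \eqref{eq:lift}.

Finally, for $\mu$-a.e.\ $x\in X$ there is a domain $D'$ such that the orbit of $(x,D')$ visits $\hat X$ infinitely often. It merges with the orbit of $(x,D)$ once the $n$-cylinder of $x$ lies in $D\cap D'$. Thus $x\in X^\infty$.
\end{proof}

\subsection{Pressure}

We recall the following from \cite[Chapters 8 and 9]{Wa}. On a subshift over a finite alphabet, entropy is an upper semicontinuous function of the invariant measure. Each continuous function $\chi$ has an ergodic equilibrium state, and
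\begin{equation}\label{eq:VP}
P(\chi)=\lim_{n\to\infty}\frac1n\log\sum_{\c}\sup_{\c}e^{\chi_n},
\end{equation}
where the sum is over the cylinders of length $n$. The next lemma transfers these facts to $f$. Part (b) is the standard large deviation upper bound, cf.\ \cite{Ki}. Put
\[
Z_n:=\sum_{\c\in\P_n}\sup_{\c\cap I_*}e^{\psi_n}.
\]

\begin{lemma}\label{lem:pressure}
\begin{itemize}
\item[(a)] We have $Z_n=e^{o(n)}$, and $\phi$ has an ergodic equilibrium state. Every equilibrium state has entropy at least $\kappa$.
\item[(b)] Suppose that $\mu$ is the only equilibrium state. Let $G$ be a finite union of cylinders, let $\delta<\mu(G)$, and let $E_n$ be the set of $x\in I_*$ with $\#\{0\le j<n:f^j(x)\in G\}\le\delta n$. Then $\sum_{\c\in\P_n}\sup_{\c\cap E_n}e^{\psi_n}$ decays exponentially, where $\sup\emptyset:=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closure of the set of itineraries. By Lemma~\ref{lem:mixing}, each $\omega\in\Sigma$ determines a single point $\bigcap_n\overline{[\omega_0\dots\omega_n]}$. Any point arises from at most two sequences, and a point of $I_*$ arises only from its itinerary. So $I_*$ is identified with a dense subset of $\Sigma$ with countable complement, and $f$ and the shift have the same non-atomic invariant measures. Since $V_n(\psi)\to0$, the function $\psi|_{I_*}$ extends continuously to $\Sigma$, still with $\psi\le-\kappa$. In either system, an ergodic measure with an atom is periodic, so its free energy for $\psi$ is at most $-\kappa$. Hence $\psi$ has pressure $0$ and the same equilibrium states in both systems. These satisfy $h_\mu(f)=-\int\psi\,d\mu\ge\kappa$, and the rest of (a) follows from the facts recalled above.

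For (b), regard $g:=\delta-1_G$ as a continuous function on $\Sigma$. We claim that $P(\psi+sg)<0$ for some $s>0$. If not, equilibrium states $\mu_s$ of $\psi+sg$ satisfy
\[
0\le h_{\mu_s}+\int\psi\,d\mu_s+s\int g\,d\mu_s\le s\int g\,d\mu_s .
\]
By upper semicontinuity, a limit point of $\mu_s$ as $s\downarrow0$ is an equilibrium state of $\psi$ which gives $g$ a non-negative integral. This contradicts $\int g\,d\mu<0$ and proves the claim. Since $\psi_n\le(\psi+sg)_n$ on $E_n$, part (b) follows from \eqref{eq:VP}.
\end{proof}

\subsection{Weights of Branches}

Define the \emph{weight} of a branch $W$, and of a family $\W$ of branches, by
\[
q(W):=\inf_We^{\psi_{\tau(W)}}>0,\qquad q(\W):=\sum_{W\in\W}q(W).
\]
If $W$ is a branch from $X$ to $Y$ and $W'$ is a branch from $Y$ to $Y'$, then $W*W':=W\cap f^{-\tau(W)}W'$ is a branch from $X$ to $Y'$ with time $\tau(W)+\tau(W')$. Composing two disjoint families in all possible ways gives a disjoint family, and
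\begin{equation}\label{eq:super}
q(\W*\W')\ge q(\W)\,q(\W').
\end{equation}
The next lemma is an analogue of the Kraft--McMillan inequality of coding theory, and we follow Karush's proof \cite{Ka} of that inequality.

\begin{lemma}\label{lem:kraft}
If $\W$ is a family of disjoint branches from $X$ to $X$ with positive times, then $q(\W)\le1$.
\end{lemma}

\begin{proof}
We may assume that $\W$ is finite, with times at most $T$. Its $m$-fold compositions are disjoint and have times at most $mT$. Those with time $n$ lie in different $n$-cylinders, since $f^n$ maps each of them onto $X$ and is injective on $n$-cylinders. Hence $q(\W)^m\le\sum_{n=1}^{mT}Z_n=e^{o(m)}$.
\end{proof}

Now consider an inducing scheme. Since $\kappa\tau\le-\Psi\le\|\psi\|_\infty\tau$, the conditions $\int\Psi\,d\nu>-\infty$ and $\int\tau\,d\nu<\infty$ are equivalent. We call an ergodic $F$-invariant probability measure $\nu$ \emph{maximal} if it satisfies them and $h_\nu(F)+\int\Psi\,d\nu=0$. The entropy estimate behind the following lemma goes back to Bowen \cite{Bo}; see also \cite{CT}.

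\begin{lemma}\label{lem:mass}
Let $(X,F,\tau)$ have bounded distortion, and put $c:=e^{-2B}/4$.
\begin{itemize}
\item[(a)] Every $F$-invariant probability measure $\nu$ with $\int\tau\,d\nu<\infty$ has $h_\nu(F)+\int\Psi\,d\nu\le0$. A lift of an ergodic equilibrium state of $\phi$ is maximal.
\item[(b)] If $\nu$ is maximal, $\W\subset\Q_k$ and $\nu(\bigcup\W)\ge\frac12$, then $q(\W)\ge c$.
\item[(c)] If $\nu$ is maximal, then $\nu(X_i)\le 2c^{-1}e^{3B}q(X_i)$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mixing}, $\Q_1$ is a generator for $F$, so $kh_\nu(F)\le H_\nu(\Q_k)$. On $W\in\Q_k$ we have $\Psi_k\le B+\log q(W)$. Let $\W\subset\Q_k$ have $p:=\nu(\bigcup\W)>0$. Apply Jensen's inequality separately to $\W$ and to $\Q_k\setminus\W$, noting that the latter has weight at most $1$ by Lemma~\ref{lem:kraft}. We obtain
\begin{align*}
k\left(h_\nu(F)+\int\Psi\,d\nu\right)
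&\le B+\sum_{W\in\Q_k}\nu(W)\log\frac{q(W)}{\nu(W)}\\
&\le B+\log2+p\log q(\W).
\end{align*}
Since $q(\W)\le1$, this gives (b), and letting $k\to\infty$ gives the inequality in (a).

If $\nu$ is a lift of $\mu$, then by \eqref{eq:lift}, $(f,\mu)$ is a factor of the tower of height $\tau$ over $(F,\nu)$. By Abramov's formula \cite{Ab}, that tower has entropy $h_\nu(F)/\Lambda$. Thus $h_\nu(F)+\int\Psi\,d\nu\ge\Lambda\left(h_\mu(f)+\int\psi\,d\mu\right)$, and the right-hand side vanishes when $\mu$ is an equilibrium state. This completes (a).

For (c), let $n_i(W):=\#\{0\le j<k:F^j(W)\subset X_i\}$ for $W\in\Q_k$. By Birkhoff's Theorem, for large $k$ the branches with $n_i(W)\ge k\nu(X_i)/2$ have total measure at least $\frac12$. Using (b), and then \eqref{eq:dist} and Lemma~\ref{lem:kraft},
\[
\frac{ck}2\,\nu(X_i)\le\sum_{W\in\Q_k}n_i(W)q(W)
=\sum_{j=0}^{k-1}q(\Q_j*X_i*\Q_{k-1-j})\le ke^{3B}q(X_i),
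\]
where $\Q_0$ consists of the branch $X$ with time $0$.
\end{proof}

\subsection{Switching Between Two Schemes}

We come to the domain wall argument.

\begin{proposition}\label{prop:switch}
Let $(X,F,\tau)$ and $(X',F',\tau')$ be inducing schemes of bounded distortion, with maximal measures $\nu$ and $\nu'$. Let $A$ be a branch from $X$ to $X'$, and $A'$ a branch from $X'$ to $X$. If $E\subset X^\infty$ and $E'\subset(X')^\infty$ are Borel sets with $\nu(E)=\nu'(E')=1$, then
\[
f^{\tau(A)}(F^k(x))\in E'\quad\text{for some } x\in E \text{ and } k\ge1.
\]
\end{proposition}

\begin{proof}
Suppose not. Choose compact sets $K\subset E$ and $K'\subset E'$ with $\nu(K),\nu'(K')\ge\frac12$. Let $\U_k$ consist of the elements of $\Q_k$ which meet $K$, and $\U'_l$ of the elements of $\Q'_l$ which meet $K'$. These families are finite, since each is a cover of a compact set by disjoint open intervals meeting it. Consider
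\[
\W_{k,l}:=\U_k*A*\U'_l*A',
\]
a family of disjoint branches from $X$ to $X$. By Lemma~\ref{lem:mass}(b) and \eqref{eq:super}, its weight is at least $cc'q(A)q(A')$, a positive number independent of $k$ and $l$.

Fix $k$. For each of the finitely many $W\in\U_k*A$, let $K_W$ be the preimage of $K'$ under the homeomorphism $f^{\tau(W)}=f^{\tau(A)}\circ F^k:W\to X'$. It is compact, and by our supposition it is disjoint from $K$. Each member of $\W_{k,l}$ lies in an interval $W*U'$ with $U'\in\U'_l$, and this interval meets $K_W$ and has length at most $\eps_l$. So we can choose $l=l(k)$ such that $\bigcup\W_{k,l(k)}$ is at a distance $\rho_k>0$ from $K$. On the other hand, this set is contained in $\bigcup\U_k$. Therefore
\[
\bigcup\W_{k,l(k)}\subset\{x:\ \rho_k\le\operatorname{dist}(x,K)\le\eps_k\}.
\]
Take $k_1<k_2<\cdots$ with $\eps_{k_{j+1}}<\rho_{k_j}$. The families $\W_{k_j,l(k_j)}$ then together form a disjoint family of infinite weight, contrary to Lemma~\ref{lem:kraft}.
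\end{proof}

\section{Tail Estimates for Tower Schemes}\label{sec:tail}

Only in this section do we need $\tau$ to be a first return time.

\begin{proposition}\label{prop:tail}
Suppose that $\phi$ has a unique equilibrium state $\mu$, and that $\mu$ is compatible with a tower scheme $(X,F,\tau)$. Then $\sum_{\tau_i=n}q(X_i)$ decays exponentially in $n$.
\end{proposition}

\begin{proof}
Write $X=[\xi]$ with $|\xi|=N$, and fix $D\in\E$. Call a word \emph{marked} if it has the form $u\xi$ with $Iu\in\E$. Let $G_L$ be the union of the cylinders of the marked words of length $L$.

{\bf Choice of a block length:} Let $\nu$ be a lift of $\mu$, and take $x\in X^\infty\cap I_*$. Suppose that $R=\tau(x)+\dots+\tau(F^{k-1}(x))\ge N$. The itinerary of $x$ begins with $u\xi$, where $|u|=R$ and $Du\in\E$. Since $[u]\subset X\subset D$, we have $Iu=Du$, and so $x\in G_{R+N}$. For $\nu$-a.e.\ $x$, these times $R$ have density $1/\Lambda$. Integrating gives $\limsup_L\nu(G_L)\ge1/\Lambda$, and hence $\limsup_L\mu(G_L)\ge\Lambda^{-2}$. Put $\delta:=\Lambda^{-2}/2$. By Lemma~\ref{lem:pressure}(a), we can fix $L>N$ with
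\begin{equation}\label{eq:L}
\mu(G_L)>\delta\quad\text{and}\quad (Z_L+2)^{1/L}<e^{\kappa\delta}.
\end{equation}

{\bf Few marked words:} Let $n\ge L$. For each $i$ with $\tau_i=n$, pick $x_i\in X_i\cap I_*$. These points lie in different $n$-cylinders, and $q(X_i)\le e^{\psi_n(x_i)}$. By Lemma~\ref{lem:pressure}(b) with $G=G_L$, the indices with $x_i\in E_n$ make an exponentially small contribution.

{\bf Many marked words:} If $x_i\notin E_n$, then $f^j(x_i)\in G_L$ for at least $\delta n-L$ times $j\le n-L$. At least $\delta n/L-1$ of these times have the same residue $r\in\{0,\dots,L-1\}$ modulo $L$. So the first $n$ symbols of the itinerary of $x_i$ can be written as
\[
w'\,b_1\cdots b_m\,w'',\qquad |w'|=r,\quad |b_t|=L,\quad |w''|<L,
\]
with at least $\delta n/L-1$ of the blocks $b_t$ marked. Put $z(b):=1$ if $b$ is marked, and $z(b):=\sup_{[b]\cap I_*}e^{\psi_L}$ otherwise. Since $\psi\le-\kappa<0$,
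\begin{equation}\label{eq:blocks}
e^{\psi_n(x_i)}\le e^{-\kappa(\delta n-L)}\,z(b_1)\cdots z(b_m).
\end{equation}

Suppose that $b_t=u\xi$ is marked, and let $v:=w'b_1\cdots b_{t-1}$. At time $|vu|$, which lies strictly between $0$ and $n$, the orbit of $x_i$ is in $X$, but that of $(x_i,D)$ is not in $\hat X$. Hence the domain $(Dv)u$ is not in $\E$, whereas $Iu$ is. By \eqref{eq:two} with $J=Dv$, each $v$ can therefore be followed by at most two marked blocks. Consequently, the sum of $z(b_t)$ over all blocks which can follow a given $v$ is at most $Z_L+2$.

Now sum \eqref{eq:blocks} over $b_m,b_{m-1},\dots,b_1$ in turn, and then over the at most $Ld^{2L}$ choices of $r$, $w'$ and $w''$. The indices with $x_i\notin E_n$ contribute at most
\[
Ld^{2L}e^{\kappa L}\,e^{-\kappa\delta n}(Z_L+2)^{n/L},
\]
which is exponentially small by \eqref{eq:L}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

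\begin{proof}[Proof of part (a)]
Existence is in Lemma~\ref{lem:pressure}(a). Let $\mu$ and $\mu'$ be ergodic equilibrium states. They have positive entropy, so they have lifts $\nu$ and $\nu'$ to schemes $(X,F,\tau)$ and $(X',F',\tau')$ of bounded distortion. By Lemma~\ref{lem:mass}(a), these lifts are maximal.

Since $\nu'\ll\mu'$ is non-atomic, $(X')^\infty$ is uncountable. By Lemma~\ref{lem:mixing}, some open interval $Xw$ contains a point of $(X')^\infty$, and hence contains some $W\in\Q'_l$. Then $A:=X\cap[w]\cap f^{-|w|}W$ is a branch from $X$ to $X'$. By symmetry, there is also a branch $A'$ from $X'$ to $X$.

Apply Proposition~\ref{prop:switch}, taking for $E$ and $E'$ the points of $X^\infty$ and $(X')^\infty$ whose $f$-orbits equidistribute for $\mu$ and $\mu'$ respectively. These sets have full measure because $\nu\ll\mu$ and $\nu'\ll\mu'$. We find an orbit which equidistributes for both measures, so $\mu=\mu'$.
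\end{proof}

\begin{proof}[Proof of part (b)]
The measure $\mu_\phi$ is ergodic with positive entropy, so it is compatible with a tower scheme of bounded distortion. Take any such scheme, and a lift $\nu$. By Lemma~\ref{lem:mass}(a), $\nu$ is an equilibrium state of $\Psi$, and every ergodic equilibrium state $\nu'$ of $\Psi$ is maximal. Apply Proposition~\ref{prop:switch} to two copies of the scheme, with $A=A'=X$ of time $0$. This time let $E$ and $E'$ consist of the points whose $F$-orbits equidistribute for $\nu$ and $\nu'$. We get $\nu'=\nu$, so $\mu_\Psi:=\nu$ is the unique equilibrium state of $\Psi$. Finally, Lemma~\ref{lem:mass}(c) gives
\[
\mu_\Psi(\{\tau>n\})\le2c^{-1}e^{3B}\sum_{\tau_i>n}q(X_i),
\]
and this decays exponentially by part (a) and Proposition~\ref{prop:tail}.
\end{proof}

\section{Necessity of Compatibility in the Tail Estimate}\label{sec:example}

Proposition~\ref{prop:tail} can fail for a scheme which the equilibrium state does not see, even if that scheme satisfies (SVI). We show this with a potential of the kind introduced by Hofbauer \cite{Ho77}.

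Let $f\in\H$ be the Chebyshev polynomial of degree $6$ on $[-1,1]$. Its six branches are onto, so the tower consists of its base. Let $X=[3]$, let $t(x):=\min\{j\ge0:f^j(x)\in X\}$, and put
\[
\phi(x):=2\log\frac{t(x)+1}{t(x)+2},
\]
with $\phi(x):=0$ if the orbit of $x$ avoids $X$. On an $n$-cylinder, $t$ is either constant or at least $n$, so $V_n(\phi)\to0$. Moreover $\sup\phi-\inf\phi=\log4$, which is smaller even than the entropy $\log5$ of the set of orbits avoiding $X$.

The first return map to $X$ has $5^{n-1}$ branches with time $n$, and $\Phi=-2\log(n+1)$ on each of them. Thus
\begin{equation}\label{eq:example}
\sum_{\tau_i=n}e^{\Phi|_{X_i}-n\log5}=\frac1{5(n+1)^2},
\end{equation}
and the sum of these numbers over $n\ge1$ is less than $1$. By Jensen's inequality and Abramov's formula, an ergodic measure which charges $X$ has free energy less than $\log5$. Among the remaining measures $\int\phi\,d\mu=0$, and the largest entropy $\log 5$ is attained only by the uniform Bernoulli measure on the other five symbols. This measure is therefore the unique equilibrium state, $P(\phi)=\log5$, and by \eqref{eq:example}, $\sum_{\tau_i=n}q(X_i)$ decays only polynomially.

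By \eqref{eq:example} and the renewal equation, the Gurevich pressure at $X$ is also $\log5$. So the example satisfies the hypotheses of the tail estimate \cite[Proposition 4]{BT}, as stated in the arXiv version, but not its conclusion.\footnote{An erratum \cite{BTerr} to \cite{BT} has been published. We have not seen its text, and do not claim that this observation is new.} Theorem~\ref{thm:BT} itself is unaffected, as the proof above shows.

\end{document}
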